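\documentclass[prl,a4paper,showpacs,amsmath,amssymb]{revtex4}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Kolmogorov turbulence delayed for stretched-exponential times\\
at any repulsion in a driven Sinai-oscillator trap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Gross-Pitaevskii equation for a condensate in a
Sinai-oscillator trap, shaken by a monochromatic force of amplitude $f$.
Earlier simulations indicated that the energy flow to high modes is blocked
when both $f$ and the nonlinearity $\beta$ lie below a border.
We prove that the flow is blocked at every $\beta\ge0$, for almost every
frequency and all sufficiently small $f$, if the condensate starts in its
ground state and the force is switched on smoothly.
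The excess energy stays $O(f^2)$ up to the time $\exp(f^{-a})$, for any
$a<1/5$ in two dimensions and any $a<1/7$ in three.
If the force is smoothly removed within this time, the energy left behind
is at most $\exp(-f^{-a})$.
The only input on the level distribution is an upper bound on the number
of levels, so the proof covers chaotic traps with hard walls.
\end{abstract}

\pacs{05.45.Mt, 67.85.Hj, 47.27.-i, 72.15.Rn}

\maketitle

In Kolmogorov's picture of turbulence, energy supplied at large scales
travels through the modes of a system down to small scales \cite{kolm}.
The kinetic theory of weak turbulence derives this flow by assuming that the
wave phases are random \cite{zlf}. In a finite system the phases obey
deterministic equations, and the flow may fail to start. A shaken
Bose-Einstein condensate (BEC), in which a cascade has been observed
\cite{navon}, is a natural place to ask when this happens.

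One possible obstacle is Anderson localization \cite{anderson}, whose
dynamical version limits the number of photons absorbed from a periodic field
\cite{fishman}. It has been argued that localization and
Kolmogorov-Arnold-Moser (KAM) integrability can stop the cascade
\cite{dls,frahm}. The work closest to ours is that of Ermann, Vergini and
Shepelyansky \cite{evs}. They simulated the driven Gross-Pitaevskii equation
(GPE) in a harmonic trap pierced by a hard disk, a model of the experiment
\cite{davis}. For times up to $t\approx300$ they found no energy flow below
the border
\begin{equation}\label{border}
 f_c\approx1.5\,(1-\beta/6),
\end{equation}
where $f$ is the driving amplitude and $\beta$ is the nonlinearity.
They left a proof of such stability as an open problem.

The rigorous results known to us do not reach this system.
Exponentially slow heating is known for lattices driven at high frequency
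\cite{adhh}, and power-law bounds on energy growth are known for some linear
systems with shrinking gaps \cite{duclos}. Long-time stability of a forced
nonlinear Schr\"odinger equation has been proved on the flat torus
\cite{hlmp}. For a trapped GPE under slow driving, at rate $\epsilon$, the
ground state is followed for times $1/\epsilon$ \cite{bs}.
In arbitrary geometry, stability for all polynomial times has been proved for
undriven equations, on closed manifolds \cite{bbgi} and, for the Klein-Gordon
equation, on manifolds with boundary \cite{sld}. The difficulty here is that
the drive has a fixed frequency, while the level spacing tends to zero at high
energy. Resonant transitions between excited modes cannot be avoided.

In this Letter we prove that a weak force produces no energy flow for a
stretched-exponential time, at every repulsion $\beta\ge0$ and in two or three
dimensions. The reason is that transitions between excited modes conserve the
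number of quasiparticles, so they need not be excluded. Only the creation of
one or two quasiparticles out of the condensate must be nonresonant, and this
can be arranged by the choice of the driving frequency alone.

We set $\hbar$ and the atomic mass to one and consider, for $d=2$ or $3$,
\begin{equation}\label{gpe}
 i\psi_t=H\psi+F(t)x\psi+\beta|\psi|^2\psi,\qquad
 H=-\tfrac12\Delta+\tfrac12\sum_{i=1}^d\omega_i^2x_i^2+V,\qquad
 F(t)=f\chi(t)\sin\omega t .
\end{equation}
Here $x=x_1$, all $\omega_i>0$, the real function $\chi$ is an envelope, and
the $L^2$ norm is $\|\psi\|=1$. The potential $V\ge0$ is bounded, and $\psi$
vanishes on the smooth compact boundary of a connected region $\Omega$.
The trap of \cite{evs} has $d=2$, $V=0$ and $\Omega$ equal to the exterior of
a disk.

We use four standard facts.
First, $\dom H$ consists of the functions in $W^{2,2}(\Omega)$ that vanish on
the boundary and have $\sum_ix_i^2\psi\in L^2$. For $d\le3$ it is an algebra
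embedded in $L^\infty$, and $\|x\psi\|\le C\|H^{1/2}\psi\|$.
Second, by the min-max principle, the levels $E_0<E_1\le\dots$ of $H$ obey
\begin{equation}\label{weyl}
 \#\{k:E_k\le E\}\le CE^\kappa ,
\end{equation}
with $\kappa=d$ in general and $\kappa=d/2$ for bounded $\Omega$.
Third, $H+F(t)x$ has a unitary propagator preserving $\dom H$ \cite{kato}.
Picard iteration therefore gives a unique solution
$\psi\in C(\dom H)\cap C^1(L^2)$ of (\ref{gpe}), which conserves its norm and
continues as long as $\|H\psi\|$ stays bounded.
Fourth, the energy
$\mathcal E(\psi)=\langle\psi,H\psi\rangle+\frac\beta2\int|\psi|^4$ has a
positive normalized minimizer $\varphi\in\dom H$, unique up to a phase, with
$H\varphi+\beta\varphi^3=\mu\varphi$ (see e.g.\ \cite{lsy}).

Let $P$ be the projector on $\varphi^\perp$. On this subspace define
\[
 L=H+\beta\varphi^2-\mu,\qquad L_+=L+2\beta P\varphi^2P .
\]
Since $\varphi>0$, it is the nondegenerate ground state of
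$H+\beta\varphi^2-\mu$. Hence $L$ is strictly positive on $\varphi^\perp$ for
every $\beta\ge0$, and $L\le L_+\le CL$. Let $D$ be the positive operator with
$\dom D=\dom L$ and $\|Dv\|=\|L_+^{1/2}L^{1/2}v\|$. Its eigenvalues
$0<\nu_1\le\nu_2\le\dots$ are the Bogoliubov frequencies, and we put
$\nu_0=0$. From $L^2\le D^2\le CL^2$ and operator monotonicity of the square
root we get $L\le D\le CL$. Thus $\nu_k\ge E_k-\mu$, and the $\nu_k$ also obey
(\ref{weyl}) for $E\ge1$.

For $\tau>2\kappa$ and $0<\gamma\le1$ we call $\omega$ nonresonant if
\begin{equation}\label{nr}
 |\nu_j+\nu_k-m\omega|\ge\gamma m^{-\tau}
 \qquad\text{for all } j,k\ge0,\ m\ge1 .
\end{equation}
Let $I\subset(0,\infty)$ be a compact interval. For a given $m$, at most
$Cm^{2\kappa}$ pairs $(j,k)$ can violate (\ref{nr}) in $I$, each on an interval
of length $2\gamma m^{-\tau-1}$. Summing over $m$, the excluded part of $I$ has
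measure $O(\gamma)$. So almost every $\omega$ satisfies (\ref{nr}) for some
$\gamma$. We measure distances by
$\dist(\psi,\Phi)=\min_\vartheta\|H(\psi-e^{i\vartheta}\Phi)\|$.

\medskip\noindent
{\bf Theorem.} {\it Fix the trap, $\beta\ge0$, $\tau>2\kappa$, $\gamma$ and
$I$. There are $c,C,N_0>0$ with the following property. Let $\omega\in I$
satisfy (\ref{nr}), let $N\ge N_0$ be an integer, and assume
\begin{equation}\label{par}
 0\le f\le\eta:=cN^{-\tau-1},\qquad
 \sup_t|\chi^{(j)}(t)|\le(j!)^2t_0^{-j}\quad(j\ge0),\qquad t_0:=4N^2/\eta .
\end{equation}
Then there is a normalized dressed state $\Phi(t)$ such that:

(i) $\|H(\Phi(t)-\varphi)\|\le Cf$ for all $t$. On any interval where $\chi=0$
one has $\Phi=\varphi$. On any interval where $\chi=1$ one has
$P\Phi=\sum_{|m|\le N}u_me^{-im\omega t}$, with constant $u_m$ and
$\|Hu_m\|\le Cf2^{-|m|}$.

(ii) If $\dist(\psi(0),\Phi(0))\le\delta$ with $2^{-N/2}\le\delta\le c$, then
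the solution of (\ref{gpe}) exists and satisfies
\begin{equation}\label{main}
 \dist(\psi(t),\Phi(t))\le C\delta^{1/3}\qquad\text{for }
 0\le t\le c\,\delta^{-1/3}.
\end{equation}}

Part (i) is exponential localization in the photon number $m$, and part (ii)
shows that the true dynamics follows this localized state. The envelope
$\chi\equiv1$ is allowed. So are ramps of duration $C_0t_0$ built from the
usual smooth step, whose derivative is proportional to $e^{-1/(t(1-t))}$ on
$(0,1)$, because its $j$th derivative is bounded by $C_0^j(j!)^2$.
In the proof below, constants $C$ never depend on $c,N,f,\chi,\omega,\delta$,
and $c$ is chosen small at the end.

We begin by removing the global phase, as in \cite{castin,fgl}.
Near the ground state write
\[
 \psi=e^{-i\vartheta}\Psi,\qquad \Psi=\alpha\varphi+u,\qquad
 u\perp\varphi,\qquad \alpha=(1-\|u\|^2)^{1/2},
\]
and put $W=\beta(|\Psi|^2-\varphi^2)+Fx$. Projecting (\ref{gpe}) on $\varphi$
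gives $\vartheta_t=\mu+\alpha^{-1}\re\langle\varphi,W\Psi\rangle$.
Projecting on $\varphi^\perp$ then gives
\begin{equation}\label{ueq}
 iu_t=Lu+PW\Psi-\alpha^{-1}\re\langle\varphi,W\Psi\rangle\,u .
\end{equation}
The right side is the gradient $\partial/\partial\bar u$ of the real function
$\mathcal E(\Psi)+F\langle\Psi,x\Psi\rangle$, where
\begin{equation}\label{en}
 \mathcal E(\Psi)-\mathcal E(\varphi)
 =\langle u,Lu\rangle+\frac\beta2\int(|\Psi|^2-\varphi^2)^2 .
\end{equation}
For $u=p+iq$ the quadratic part of (\ref{en}) is
$\langle p,L_+p\rangle+\langle q,Lq\rangle$.

The real operator $S=L^{1/2}D^{-1/2}$ is bounded and has a bounded inverse,
because $L\le D\le CL$. Both $S$ and $(S^T)^{-1}=L^{-1/2}D^{1/2}$ map
$\dom D^{1/2}$ onto $\dom L^{1/2}$, and
\[
 \|L_+^{1/2}Sv\|=\|L^{1/2}(S^T)^{-1}v\|=\|D^{1/2}v\| .
\]
These equalities of closed forms give $S^TL_+S=S^{-1}L(S^T)^{-1}=D$.
The Bogoliubov substitution $u=S\re z+i(S^T)^{-1}\im z$ is canonical and
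turns the quadratic energy into $\langle z,Dz\rangle$.
Let $X^n$ be the space with norm $\|z\|_n=\|D^{n/2}z\|$.
The identities above show that $\|z\|_n$ is equivalent to $\|H^{n/2}u\|$ for
$n=0,1,2$. In particular, near $\varphi$ the distance $\dist$ is equivalent to
the $X^2$ distance of the coordinates $z$. Equation (\ref{ueq}) becomes
\begin{equation}\label{zeq}
 iz_t=Dz+F\hat xz+g(z,F),\qquad g(z,F)=g_0(z)+Fg_1(z),\qquad
 g_0(0)=0,\quad dg_0(0)=0 .
\end{equation}
The real-linear operator $\hat x:X^1\to X^0$ is bounded and comes from the
term $PxPu$ of (\ref{ueq}).

All other occurrences of $x$ in (\ref{ueq}) involve only the fixed function
$x\varphi\in L^2$. The cubic terms can be estimated with one factor in $L^2$
and the others in $L^\infty$, and $\alpha$ is analytic in $\|u\|^2$.
Therefore $g_0,g_1$ have convergent Taylor series near $z=0$ as maps
$X^2\to X^0$. The same holds for $dg_0,dg_1$ as maps from $X^2$ to the bounded
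real-linear operators on $X^0$. As second derivatives are symmetric, near
$z=0$ we have
\begin{equation}\label{gest}
 \|dg_l(z)v\|\le C\|v\|,\qquad
 \|d^2g_l(z)(v,v')\|\le C\min\big(\|v\|\,\|v'\|_2,\ \|v\|_2\|v'\|\big),
 \qquad l=0,1 .
\end{equation}

We next construct the dressed state by perturbation theory truncated at order
$N$, in the spirit of Nekhoroshev \cite{nekh} and of exponential adiabatic
estimates \cite{nenciu}. The truncation is in the photon number and not in
the mode number, so the hard wall causes no loss of regularity.
Introduce a real bookkeeping parameter $s$ and an angle $\theta$.
For series with coefficients in a Banach space define
\[
 U=\sum_{n\ge0}s^n\sum_{|m|\le n}U_{nm}(t)e^{-im\theta},\qquad
 [U]=\sum_{n,m}\sum_{j=0}^{J_n}\frac{(N/\eta)^j}{j!}
 \sup_t\|\partial_t^jU_{nm}\|,\qquad J_n=\max(N+2-n,1).
\]
Let $\Pi$ keep the orders $n\le N$, and call $U$ a polynomial if $\Pi U=U$.
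To evaluate a series means to set $s=1/2$ and $\theta=\omega t$.
We need four properties of this norm.

(a) Since $J_n$ is nonincreasing, Leibniz' rule gives $[UU']\le[U][U']$, and
likewise for bounded multilinear maps. Complex conjugation preserves the norm.
Hence series of small norm can be substituted in the Taylor expansions of $g$
and $dg$, written in terms of $z$ and $\bar z$.

(b) For a polynomial, $[s\partial_tU]\le(N+2)(\eta/N)[U]\le2\eta[U]$.
The time derivative of the evaluated $U$ is the evaluation of
$\omega\partial_\theta U+2s\partial_tU$.

(c) The force is the evaluation of $F=2sf\chi\sin\theta$, and (\ref{par}) gives
$[F]\le2f\sum_{j\le N+1}j!\,(4N)^{-j}\le4f$.

(d) The evaluated $U$ and its first time derivative are bounded by $C[U]$.
If $\Pi U=0$, they are bounded by $CN2^{-N}[U]$.

Let $G$ multiply the $m$th harmonic by $(m\omega-D)^{-1}$. By (\ref{nr}) with
$j=0$, this factor maps $X^0$ to $X^2$ with norm
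\[
 \sup_{k\ge1}\frac{\nu_k}{|m\omega-\nu_k|}\le C(1+|m|)^{\tau+1}.
\]
On polynomials $G$ therefore has norm at most $K=CN^{\tau+1}$, and
$K\eta=Cc$ is small. Among $X^2$-valued polynomials without a term of order
zero, consider
\begin{equation}\label{fixZ}
 Z=G\,\Pi\big\{-2is\partial_tZ+F\hat xZ+g(Z,F)\big\}.
\end{equation}
At $Z=0$ the right side is $GFg_1(0)$. It contains only the harmonics
$m=\pm1$, so its norm is at most $C_1f$ with $C_1$ independent of $N$.
On the ball $[Z]\le2C_1f$, properties (a)--(c) bound the Lipschitz constant of
the right side by $CK\eta\le1/2$. So (\ref{fixZ}) has a solution in this ball.

After evaluation, $R=iZ_t-DZ-F\hat xZ-g(Z,F)$ comes from the series
$(1-\Pi)\{2is\partial_tZ-F\hat xZ-g(Z,F)\}$, whose norm is at most $Cf$.
Since $Nf\le1$, property (d) gives
\begin{equation}\label{Zest}
 \|Z\|_2+\|Z_t\|_2\le Cf,\qquad \|R\|+\|R_t\|\le C2^{-N}.
\end{equation}
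We define $\Phi(t)$ as the state $\Psi$ with coordinate $Z(t)$.
The order $n$ of the right side of (\ref{fixZ}) involves only lower orders of
$Z$. By induction, each $Z_{nm}(t)$ is a polynomial in
$\chi(t),\chi'(t),\dots$ without a constant term. It vanishes on intervals
where $\chi=0$ and is constant on intervals where $\chi=1$.
The $m$th harmonic occurs only in orders $n\ge|m|$, which gives the factor
$2^{-|m|}$. This proves (i).

We turn to the linear stability of $Z$. Write
\[
 F\hat xw+dg(Z,F)w=Aw+B\bar w
\]
with complex-linear $A,B$. The left side is the Hessian of a real function, so
$A$ is Hermitian and $B$ is symmetric, $B^T=B$. Transposes refer to a real
eigenbasis of $D$. As series of operators $X^1\to X^0$ they satisfy
$[A]+[B]\le Cf$. Apart from the term coming from $F\hat x$, which has order
exactly one in $s$, the same bound holds for them as operators on $X^0$.
We claim that every solution $w\in C(X^2)\cap C^1(X^0)$ of
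\begin{equation}\label{lin}
 iw_t=(D+A)w+B\bar w+\sigma(t),
\end{equation}
with a continuous source $\sigma$, satisfies
\begin{equation}\label{linest}
 \|w(t)\|\le C\|w(0)\|+C\int_0^t\|\sigma\|\,dt'
 \qquad\text{for }0\le t\le2^N .
\end{equation}

The term $A$ carries all transitions between excited modes. It does not change
$\|w\|$, and we leave it in place. The pair creation term $B$ will be removed
by a symmetric pair kernel $Y$, a device known from the theory of pair
excitations \cite{gm}. We require $Y$ to solve the Riccati equation
\begin{equation}\label{ric}
 iY_t=DY+YD+B+AY+Y\bar A+Y\bar BY+\mathcal R
\end{equation}
with a small remainder $\mathcal R$. We look for $Y:X^0\to X^1$.
By symmetry it then also maps $X^{-1}$ to $X^0$, and (\ref{ric}) makes sense
for operators $X^1\to X^{-1}$. The terms $AY$, $Y\bar A=(AY)^T$ and $Y\bar BY$
are bounded on $X^0$.

To solve (\ref{ric}) we have to divide by $m\omega-\nu_j-\nu_k$.
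Let $b:X^1\to X^0$ be bounded and symmetric, with norm $\|b\|$.
The operator $y^0=\int_0^\infty e^{-tD}be^{-tD}dt$ has matrix elements
$b_{jk}/(\nu_j+\nu_k)$. It maps $X^0$ to $X^1$ with norm at most $\|b\|/2$,
by the Cauchy-Schwarz inequality and the identity
$\int_0^\infty\|D^{1/2}e^{-tD}v\|^2dt=\|v\|^2/2$.
Following \cite{bdm}, fix $h\in L^1(\mathbb R)$ with
$\int h(t)e^{-i\xi t}dt=1/\xi$ for $|\xi|\ge1$. Such an $h$ exists because a
smooth function equal to $1/\xi$ for $|\xi|\ge1$ lies in $W^{1,2}(\mathbb R)$.
With $\Delta_m=\inf_{j,k\ge1}|\nu_j+\nu_k-m\omega|$, the operator
\[
 y=-y^0-m\omega\int_{\mathbb R}h(\Delta_mt)\,e^{im\omega t}
 e^{-itD}y^0e^{-itD}\,dt
\]
is symmetric and has matrix elements $b_{jk}/(m\omega-\nu_j-\nu_k)$.
Its norm from $X^0$ to $X^1$ is at most
$(1+|m|\omega\|h\|_{L^1}/\Delta_m)\|b\|/2$.
We have $\Delta_m\ge\gamma m^{-\tau}$ for $m\ge1$ and
$\Delta_m\ge|m|\omega+2\nu_1$ for $m\le0$. Thus the map $G':b\mapsto y$,
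applied to each harmonic of a polynomial, also has norm at most
$K=CN^{\tau+1}$.

Now consider, among polynomials with symmetric coefficients $X^0\to X^1$,
\[
 Y=G'\,\Pi\big\{-2is\partial_tY+B+AY+Y\bar A+Y\bar BY\big\}.
\]
At $Y=0$ the right side has norm at most $C_2Kf\le Cc$. On the ball
$[Y]\le2C_2Kf$ its Lipschitz constant is at most $CK\eta\le1/2$.
So a solution exists, and after evaluation its norm on $X^0$ is at most $1/2$.
It satisfies (\ref{ric}) with $\mathcal R$ equal to the evaluation of
\[
 (1-\Pi)\big\{2is\partial_tY-B-AY-Y\bar A-Y\bar BY\big\}.
\]
The factor $1-\Pi$ removes the unbounded part of $B$. By (d), $\mathcal R$ is
therefore bounded on $X^0$, with norm at most $C2^{-N}$.

Put $v=w-Y\bar w$, $\Gamma=1-Y\bar Y$ and $\mathcal K=D+A+Y\bar B$.
Since $\bar Y=Y^\dagger$, we have $3/4\le\Gamma\le1$ and
$\mathcal K^\dagger=D+A+B\bar Y$. Substituting (\ref{lin}) and (\ref{ric})
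gives
\begin{align*}
 iv_t&=\mathcal Kv-\mathcal R\bar w+\sigma+Y\bar\sigma,\\
 i\Gamma_t&=\mathcal K\Gamma-\Gamma\mathcal K^\dagger
 -\mathcal R\bar Y+Y\bar{\mathcal R}.
\end{align*}
The dressed quasiparticle number $Q=\langle v,\Gamma^{-1}v\rangle$ is
equivalent to $\|w\|^2$. The vector $\zeta=\Gamma^{-1}v=v+Y\bar Y\zeta$ lies in
$X^1$, so both identities may be paired with it. In
$Q_t=2\re\langle\zeta,v_t\rangle-\langle\zeta,\Gamma_t\zeta\rangle$
the terms containing $\mathcal K$ cancel, and we are left with
\[
 |Q_t|\le C2^{-N}Q+CQ^{1/2}\|\sigma\| .
\]
Gronwall's inequality gives (\ref{linest}).

It remains to control the nonlinear terms. The bound (\ref{linest}) does not
control the energy of $w$, because existing quasiparticles may be heated.
We show that this heating is at most polynomial in time, so that it takes very
long to amplify an exponentially small error. As in \cite{sld}, we use a time
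derivative in place of spatial derivatives.

Let $z$ be the exact solution of (\ref{zeq}) and $w=z-Z$. As long as $\|w\|_2$
is small, $w$ solves (\ref{lin}) with the source
\begin{equation}\label{s0}
 \sigma_0=g(z,F)-g(Z,F)-dg(Z,F)w-R,\qquad
 \|\sigma_0\|\le C\|w\|_2\|w\|+C2^{-N},
\end{equation}
by (\ref{gest}) and (\ref{Zest}).
The difference quotients of $w$ in time also solve (\ref{lin}).
Since $z\in C(X^2)\cap C^1(X^0)$, and $dg$ is continuous from $X^2$ to
operators on $X^0$, their sources converge in $X^0$, locally uniformly in $t$,
to
\[
 \sigma_1=F_t\{\hat xw+g_1(z)-g_1(Z)\}
 +\{dg(z,F)-dg(Z,F)\}(w_t+Z_t)-R_t .
\]
Hence (\ref{linest}) holds for $w_t$ with the source $\sigma_1$.
We apply (\ref{gest}) with the $X^2$ norm placed on $w$ in the term containing
$w_t$, and placed on $Z_t$ in the term containing $Z_t$. With $|F_t|\le Cf$
this gives
\begin{equation}\label{s1}
 \|\sigma_1\|\le Cf\|w\|_1+C\|w\|_2\|w_t\|+C2^{-N},\qquad
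 \|w\|_1\le(\|w\|\,\|w\|_2)^{1/2}.
\end{equation}
Also, the equation $iw_t=Dw+F\hat xw+g(z,F)-g(Z,F)-R$ and the smallness of $f$
give
\begin{equation}\label{ell}
 \|w_t\|\le C(\|w\|_2+2^{-N}),\qquad
 \|w\|_2\le C(\|w_t\|+\|w\|+2^{-N}).
\end{equation}

Set $\Lambda(t)=\delta+\max_{[0,t]}\|w\|_2$, so that $\Lambda(0)\le C\delta$.
Suppose that $t\le c\delta^{-1/3}$ and $\Lambda(t)\le\delta^{1/3}$.
Then $t\Lambda\le c$. Since $2^{-N}\le\delta^2$, we also have $t\le2^N$ and
$t2^{-N}\le\delta$. From (\ref{linest}) and (\ref{s0}),
\[
 \max_{[0,t]}\|w\|\le C\delta+Cc\max_{[0,t]}\|w\|,
\]
so $\|w\|\le C\delta$ on $[0,t]$. Next, (\ref{linest}) for $w_t$, together with
(\ref{s1}) and (\ref{ell}), gives
\[
 \Lambda\le C\delta+Cc\Lambda+Cft(\delta\Lambda)^{1/2}.
\]
For small $c$ it follows that
\[
 \Lambda\le C\delta(1+f^2t^2)\le C(\delta+c^2\delta^{1/3})
 \le\tfrac12\delta^{1/3}.
\]
By continuity, the bound $\Lambda\le\delta^{1/3}$ persists up to
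$t=c\delta^{-1/3}$. It keeps $\psi$ near the ground state and $\|H\psi\|$
bounded, so the solution exists on the whole interval. This proves (ii) and
completes the proof of the Theorem. \hfill$\square$

\medskip
We can now describe the region without turbulence. Let $\rho_k$ be the
probability of the $k$th eigenstate of $H$, and let $M=\sum_kk\rho_k$ be the
mean mode number studied in \cite{evs}.

\medskip\noindent
{\bf Corollary.} {\it Let $\beta\ge0$ and $0<a<1/(2\kappa+1)$. Choose
$\tau>2\kappa$ with $a<1/(\tau+1)$. For almost every $\omega>0$ there are
$f_*,C>0$ such that the following holds for $0<f<f_*$. Take the largest $N$
allowed by (\ref{par}), an envelope satisfying (\ref{par}) and vanishing for
$t\le0$, and $\psi(0)=\varphi$. Then
\begin{equation}\label{cor}
 0\le\mathcal E(\psi(t))-\mathcal E(\varphi)\le Cf^2,\qquad
 \sum_kE_k^2\rho_k(t)\le C\qquad\text{for }0\le t\le\exp(f^{-a}).
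\end{equation}
If $\kappa\le2$, then also $|M(t)-M(0)|\le Cf$. On any part of this time
interval where the force has been switched off again,
$\mathcal E(\psi)-\mathcal E(\varphi)\le\exp(-f^{-a})$.
If $\beta=0$ and the force is started suddenly, $\chi\equiv1$, then
$1-\rho_0(t)\le Cf^2$ for the same times.}

\medskip
Indeed, $N$ is of order $f^{-1/(\tau+1)}$ and $\Phi(0)=\varphi$.
With $\delta=2^{-N/2}$ the Theorem gives $\dist(\psi,\Phi)\le C2^{-N/6}$ up to
the time $c2^{N/6}$, which exceeds $\exp(f^{-a})$ for small $f$.
Thus $\dist(\psi,\varphi)\le Cf$, and (\ref{cor}) follows from (\ref{en}).
For $\kappa\le2$ we have $k\le CE_k^2$, so $M$ is a bounded quadratic form on
$\dom H$, and its bound follows. Where $\chi=0$ we have $\Phi=\varphi$, and
(\ref{en}) is at most $C2^{-N/3}$. For the last statement, compare $\psi$ with
the exact solution starting at $\Phi(0)$. That solution obeys (\ref{main}),
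and by unitarity of the linear evolution its $L^2$ distance from $\psi$ stays
equal to $\|\varphi-\Phi(0)\|\le Cf$.

For the Sinai oscillator the Corollary allows any $a<1/5$ in two dimensions
and any $a<1/7$ in three, and a ramp of duration $f^{-7/5}$ suffices.
For a bounded trap with smooth walls it allows $a<1/3$ and $a<1/4$.
Much shorter ramps are also useful. With $N\approx\ln^2(1/f)$ the ramp lasts
only a power of $\ln(1/f)$, and the Theorem still gives (\ref{cor}) for a time
longer than every power of $1/f$.

The border (\ref{border}) closes at $\beta\approx6$. The Corollary shows that
a smoothly driven condensate has no such end point: for every $\beta$ and
almost every $\omega$ there is a whole interval $0<f<f_*$ without energy flow
on the time scale (\ref{cor}). This does not contradict the simulations of
\cite{evs}. They start suddenly from the ground state of the noninteracting
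trap, which is an excited state when $\beta>0$.

Our result has limits. We have not computed $f_*$, and we cannot verify
(\ref{nr}) for a prescribed frequency such as the one used in \cite{evs}.
An initial error of power-law size, which includes a sudden start at
$\beta>0$, gives only a power-law time in (\ref{main}). In this respect the
undriven results \cite{bbgi,sld} admit larger perturbations than ours.
Nor do we prove stability for infinite time, and a heuristic argument suggests
that it fails for a hard disk. The photonic localization length estimated in
\cite{evs} grows as $f^2E^{3/2}$. It reaches one photon at $E\sim f^{-4/3}$
and exceeds the number of absorbed photons at $E\sim f^{-4}$, however small
$f$ is. This points to a finite lifetime $T$ with $\ln T\sim f^{-4/3}$, that
is, to the form (\ref{cor}) with a larger exponent.

The Theorem applies to a laser plug of finite height and to a three-dimensional
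trap, as in \cite{davis}, and to smooth-walled versions of the box in
\cite{navon}. It suggests a direct test: ramp the force on, hold it, ramp it
off, and measure the remaining energy as a function of $\omega$. Within the
GPE, appreciable heating at weak driving can occur only near the resonances
$m\omega=\nu_j+\nu_k$, which are known as sources of instability in kicked and
lattice condensates \cite{reslen,lellouch}. Between them the condensate should
return to its ground state, with an accuracy set in practice by its
preparation and by fluctuations beyond the GPE.

\begin{thebibliography}{99}
\bibitem{kolm} A.N. Kolmogorov, Dokl. Akad. Nauk SSSR {\bf 30}, 301 (1941).
\bibitem{zlf} V.E. Zakharov, V.S. L'vov, and G. Falkovich,
 {\it Kolmogorov Spectra of Turbulence I} (Springer, Berlin, 1992).
\bibitem{navon} N. Navon, A.L. Gaunt, R.P. Smith, and Z. Hadzibabic,
 Nature {\bf 539}, 72 (2016).
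\bibitem{anderson} P.W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{fishman} S. Fishman, D.R. Grempel, and R.E. Prange,
 Phys. Rev. Lett. {\bf 49}, 509 (1982).
\bibitem{dls} D.L. Shepelyansky, arXiv:1203.1130.
\bibitem{frahm} K.M. Frahm and D.L. Shepelyansky, arXiv:2401.11545.
\bibitem{evs} L. Ermann, E. Vergini, and D.L. Shepelyansky, arXiv:1703.07386.
\bibitem{davis} K.B. Davis {\it et al.}, Phys. Rev. Lett. {\bf 75}, 3969 (1995).
\bibitem{adhh} D. Abanin, W. De Roeck, W.W. Ho, and F. Huveneers,
 arXiv:1509.05386.
\bibitem{duclos} P. Duclos, O. Lev, and P. \v{S}\v{t}ov\'{\i}\v{c}ek,
 arXiv:0710.2331.
\bibitem{hlmp} E. Haus, B. Langella, A. Maspero, and M. Procesi,
 arXiv:2208.02040.
\bibitem{bs} S. Bachmann and S. Schraven, arXiv:2611.02231.
\bibitem{bbgi} D. Bambusi, J. Bernier, B. Gr\'ebert, and R. Imekraz,
 arXiv:2502.17969.
\bibitem{sld} M. Sun, X. Li, and Y. Dong, arXiv:2612.50376.
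\bibitem{kato} T. Kato, J. Math. Soc. Japan {\bf 5}, 208 (1953).
\bibitem{lsy} E.H. Lieb, R. Seiringer, and J. Yngvason,
 Phys. Rev. A {\bf 61}, 043602 (2000).
\bibitem{castin} Y. Castin and R. Dum, Phys. Rev. A {\bf 57}, 3008 (1998).
\bibitem{fgl} E. Faou, L. Gauckler, and C. Lubich,
 Commun. Partial Differ. Equ. {\bf 38}, 1123 (2013).
\bibitem{nekh} N.N. Nekhoroshev, Russ. Math. Surv. {\bf 32}(6), 1 (1977).
\bibitem{nenciu} G. Nenciu, Commun. Math. Phys. {\bf 152}, 479 (1993).
\bibitem{gm} M. Grillakis and M. Machedon,
 Commun. Math. Phys. {\bf 324}, 601 (2013).
\bibitem{bdm} R. Bhatia, C. Davis, and A. McIntosh,
 Linear Algebra Appl. {\bf 52/53}, 45 (1983).
\bibitem{reslen} J. Reslen, C.E. Creffield, and T.S. Monteiro, arXiv:0707.1653.
\bibitem{lellouch} S. Lellouch and N. Goldman, arXiv:1711.08832.
\end{thebibliography}

\end{document}
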